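\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=8.85in,textwidth=6.6in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ba}{\mathbf a}
\newcommand{\U}{\mathcal U}
\newcommand{\fp}{\mathfrak p}

\title[Cantor series of divisor sums]{Cantor series of divisor sums with slowly growing denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s and Straus conjectured that
$$
\sum_{n=1}^{\infty}\frac{\sigma(n)}{a_1a_2\cdots a_n}
$$
is irrational for every nondecreasing sequence of integers $a_n\geq 2$, and they proved this when $a_n\geq n^{11/12}$. We treat the opposite end of the range. We prove irrationality whenever $a_n\leq 0.45\log n$ for infinitely many $n$. If $a_n\to\infty$ and $a_n=o(\log n/\log\log n)$, then much more is true: the infinitely many numbers
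$$
\sum_{n=1}^{\infty}\frac{\sigma_k(n)}{a_1a_2\cdots a_n}\qquad (k=1,3,5,7,\dots)
$$
are algebraically independent. The same holds for the coefficients of any level one quasimodular forms over $\Q$ that are linearly independent modulo constants. For bounded sequences, by contrast, these numbers generate a field of transcendence degree three. The conjecture for arbitrary nondecreasing sequences is not settled here.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The textbook proof that $e=\sum 1/n!$ is irrational fits in three lines: multiply by $N!$, and look at the tail. Cantor \cite{Cantor} saw that the argument has little to do with factorials. It applies to series $\sum f(n)/(a_1\cdots a_n)$ quite generally, provided that the numerators are positive and small compared with the $a_n$. When the numerators are large, the terms overlap, and the question becomes one about the arithmetic of $f$.

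Throughout, $\ba=(a_1,a_2,\dots)$ is a nondecreasing sequence of integers with $a_1\geq2$, and we put $A_0:=1$ and $A_n:=a_1a_2\cdots a_n$. We write $\sigma_k(n):=\sum_{d\mid n}d^k$ and $\sigma:=\sigma_1$, and $\varphi$ is Euler's function. Erd\H{o}s and Straus \cite{ES1} (see also \cite[\S1]{ES2}) proposed the following.

\begin{conjecture*}[Erd\H{o}s--Straus]
For every such sequence, the numbers
$$
\sum_{n\geq1}\frac{\sigma(n)}{A_n}\qquad\text{and}\qquad \sum_{n\geq1}\frac{\varphi(n)}{A_n}
$$
are irrational.
\end{conjecture*}

\noindent
Monotonicity cannot simply be dropped, since the first series telescopes when $a_n=\sigma(n)+1$. Erd\H{o}s and Straus proved the conjecture when $a_n\geq n^{11/12}$ for large $n$, and they relaxed this growth condition in \cite{ES2} (see also \cite{HT}). At the other extreme lie the constant sequences $a_n=t$. There the first series is irrational by work of Duverney \cite{Duverney}, and transcendental by the theorem of Nesterenko \cite{Nes96}. As far as we know, no unbounded sequence of logarithmic or slower growth has been treated. Such sequences are the subject of this paper.

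For a $q$-series $F(q)=\sum_{n\geq0}f(n)q^n$ whose coefficients grow at most polynomially, we define its \emph{Cantor value} by
\begin{equation}\label{CantorValue}
F[\ba]:=\sum_{n\geq0}\frac{f(n)}{A_n}.
\end{equation}
For the constant sequence $t$, this is $F(1/t)$. Our hypotheses concern how often $\ba$ changes, and so we let
$$
\nu(n):=\#\{a_1,\dots,a_n\}
$$
be the number of distinct values among the first $n$ terms. Of course, $\nu(n)<a_n$.

The generating function of $\sigma(n)$ is the first of MacMahon's series \cite{MacMahon}
$$
\U_k(q)=\sum_{n\geq0}MO(k;n)q^n:=\sum_{0<m_1<\cdots<m_k}\ \prod_{i=1}^k\frac{q^{m_i}}{(1-q^{m_i})^2}.
$$
We set $\U_0:=1$, and the next few series begin with
\begin{displaymath}
\begin{split}
\U_1(q)&=q+3q^2+4q^3+7q^4+6q^5+\cdots=\textstyle\sum_{n\geq 1}\sigma(n)q^n,\\
\U_2(q)&=q^3+3q^4+9q^5+15q^6+30q^7+\cdots,\\
\U_3(q)&=q^6+3q^7+9q^8+22q^9+42q^{10}+\cdots.
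\end{split}
\end{displaymath}
Our first result handles all of them at once.

\begin{theorem}\label{Linear}
Let $r$ be a positive integer, and suppose that
$$
\liminf_{n\to\infty}\frac{\nu(n)}{\log n}<\frac{1}{\log(4r+5)}.
$$
Then $1,\U_1[\ba],\dots,\U_r[\ba]$ are linearly independent over $\Q$.
\end{theorem}

Since $1/\log 9=0.455\ldots$, the case $r=1$ gives the Erd\H{o}s--Straus conjecture for $\sigma$ in a new range.

\begin{corollary}\label{ESslow}
If $a_n\leq 0.45\log n$ for infinitely many $n$, then $\sum_{n\geq1}\sigma(n)/A_n$ is irrational.
\end{corollary}

For slightly slower sequences, we can determine all algebraic relations. Let
$$
E_2:=1-24\sum_{n\geq1}\sigma_1(n)q^n,\quad E_4:=1+240\sum_{n\geq1}\sigma_3(n)q^n,\quad E_6:=1-504\sum_{n\geq1}\sigma_5(n)q^n,
$$
and let $\mathcal M:=\Q[E_2,E_4,E_6]$ be the ring of quasimodular forms, of mixed weight, with rational coefficients. Nesterenko \cite{Nes96} proved that $E_2(q)$, $E_4(q)$ and $E_6(q)$ are algebraically independent when $q$ is algebraic and $0<|q|<1$. For a constant sequence the map $F\mapsto F[\ba]$ is a ring homomorphism, and so the transcendence degree stops at three. In general the map is only linear. We show that no relations survive apart from the linear ones.

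\begin{theorem}\label{Algebraic}
Suppose that $\ba$ is unbounded, and that
\begin{equation}\label{Slow}
\liminf_{n\to\infty}\frac{\nu(n)\log\log n}{\log n}<\frac19.
\end{equation}
If $F_1,\dots,F_m\in\mathcal M$, and $1,F_1,\dots,F_m$ are linearly independent over $\Q$, then $F_1[\ba],\dots,F_m[\ba]$ are algebraically independent over $\Q$.
\end{theorem}

The Eisenstein series, the cusp form $\Delta=\sum\tau(n)q^n$, and $1$ are linearly independent elements of $\mathcal M$. So are the $\U_k$, which lie in $\mathcal M$ by Andrews--Rose \cite[Cor.~4]{AR} and have distinct orders of vanishing at $q=0$. Therefore, we obtain the following corollary.

\begin{corollary}
Under the hypotheses of Theorem~\ref{Algebraic}, each of the following infinite families is algebraically independent.

\noindent
(i) The numbers $\sum_{n\geq1}\sigma_k(n)/A_n$ for odd $k\geq1$, together with $\sum_{n\geq1}\tau(n)/A_n$.

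\noindent
(ii) The numbers $\sum_{n\geq1}MO(k;n)/A_n$ for $k\geq1$.
\end{corollary}

\begin{example}
Write $s_k:=\sum_{n\geq1}\sigma_k(n)/A_n$. For a constant sequence, the identity $E_8=E_4^2$ gives
$$
s_7=s_3+120s_3^2.
$$
For $a_n=2+\lfloor\sqrt{\log n}\rfloor$, no nonzero polynomial with rational coefficients vanishes at $(s_3,s_7)$.
\end{example}

\begin{remark}
Unboundedness is needed in Theorem~\ref{Algebraic}. If $a_n=t$ for all large $n$, then $F[\ba]\in\Q+\Q F(1/t)$ for every $F\in\mathcal M$.
\end{remark}

\begin{remark}
These results fall short of the full conjecture. They say nothing about $\varphi$, and nothing about sequences that change as often as $2+\lfloor\log n\rfloor$ does.
\end{remark}

The idea is simple. A sequence with few values must stay at a single value $t$ for a long time, and then $F[\ba]$ is very close to a rational affine image of $F(1/t)$. As $t$ changes from one stretch to the next, we need Diophantine estimates that are uniform in $t$. For Theorem~\ref{Algebraic}, the estimate is the following. Here $H(P)$ is the largest absolute value of a coefficient of $P$.

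\begin{theorem}\label{Measure}
Given $d\geq1$ and $\beta>9$, there is a number $S_0=S_0(d,\beta)$ with the following property. If $t\geq2$ is an integer, $S\geq S_0$, and $P\in\Z[x_1,x_2,x_3]$ is nonzero with $\deg P\leq d$ and $H(P)\leq t^S$, then
$$
\big|P\big(E_2(1/t),E_4(1/t),E_6(1/t)\big)\big|\geq t^{-S(\log S)^{\beta}}.
$$
\end{theorem}

\noindent
For fixed $t$, such a measure is due to Nesterenko \cite{Nes97}, and we follow his method. The point of Theorem~\ref{Measure} is that $S_0$ does not depend on $t$.

In Section~\ref{Section2} we compare Cantor values with ordinary values, and we combine this comparison with an identity of Andrews--Rose to prove Theorem~\ref{Linear}. In Section~\ref{Section3} we recall Nesterenko's multiplicity estimate and elimination theory, and we prove Theorem~\ref{Measure}. Section~\ref{Section4} contains the proof of Theorem~\ref{Algebraic}.

\section{Proof of Theorem~\ref{Linear}}\label{Section2}

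\subsection{Nuts and Bolts}

A \emph{run with base $t$} is a pair of integers $1\leq N<N'$ for which $a_n=t$ whenever $N<n\leq N'$. Our hypotheses supply long runs.

\begin{lemma}\label{Runs} Let $\mu>1$ and $\beta>0$.

\noindent
(i) If $\liminf \nu(n)/\log n<1/\log\mu$, then there are runs with $N$ arbitrarily large and $N'>\mu N$.

\noindent
(ii) If $\liminf \nu(n)\log\log n/\log n<1/\beta$, then there are runs with $N$ arbitrarily large and $N'>N(\log N)^{\beta}$.
\end{lemma}

\begin{proof}
Both claims are clear if $\ba$ is bounded. Otherwise, let $N_1<N_2<\cdots$ be the indices $N$ with $a_N<a_{N+1}$. Each pair $(N_j,N_{j+1})$ is a run, and $\nu(n)=j+1$ for $N_j<n\leq N_{j+1}$. If the conclusion of $(i)$ fails, then for such $n$ we have
$$
\log n\leq\log N_{j+1}\leq \nu(n)\log\mu+O(1).
$$
If the conclusion of $(ii)$ fails, then in the same way $\log n\leq\beta\nu(n)\log\log n+O(1)$. In each case this contradicts the hypothesis.
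\end{proof}

\begin{lemma}\label{Transfer}
Let $F=\sum_{n\geq 0} f(n)q^n\in\Z[[q]]$, where $f(n)=O(n^C)$ with $C\geq0$. For each run $(N,N')$ with base $t$, there is an integer $p$ with $|p|\ll t^N$ and
$$
\big|A_NF[\ba]-p-t^NF(1/t)\big|\ll (N')^C\,t^{N-N'}.
$$
The implied constants depend only on $F$ and $C$.
\end{lemma}

\begin{proof}
Take $p:=\sum_{n\leq N}f(n)(A_N/A_n-t^{N-n})$. By monotonicity, we have $0<A_N/A_n\leq t^{N-n}$ for every $n\geq0$, with equality when $N\leq n\leq N'$. Hence $|p|\leq t^N\sum|f(n)|2^{-n}$, and the left-hand side above is at most $\sum_{n>N'}|f(n)|t^{N-n}$.
\end{proof}

Put $T_n:=n(n+1)/2$. The next identity is a consequence of Jacobi's triple product. The case $k=0$ is Jacobi's formula for the cube of Euler's product.

\begin{lemma}[{Andrews--Rose \cite[Cor.~2]{AR}}]\label{ARidentity}
For $k\geq0$, we have
$$
\U_k(q)\prod_{n\geq1}(1-q^n)^3=\sum_{n\geq0}(-1)^nP_k(n)q^{T_n},\qquad\text{where}\quad P_k(n):=(-1)^k\frac{2n+1}{2k+1}\binom{n+k}{2k}.
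$$
\end{lemma}

\noindent
The polynomial $P_k$ has degree $2k+1$. It takes integer values at the integers, because $(-1)^kP_k(n)=\binom{n+k+1}{2k+1}+\binom{n+k}{2k+1}$.

\subsection{Linear forms in MacMahon's series}

Lemma~\ref{ARidentity} turns a linear form in the $\U_k(1/t)$ into a single series of the kind studied by Tschakaloff \cite{Tsch}. We estimate it by applying a difference operator to its partial sums. This device is known from the work of B\'ezivin \cite{Bez}, Krattenthaler--Rochev--V\"a\"an\"anen--Zudilin \cite{KRVZ} and Rochev \cite{Rochev}. For $r=1$ and fixed $t$, a sharper exponent is given in \cite{Zudilin}.

\begin{lemma}\label{LinearMeasure}
Let $r\geq1$. If $S\geq S_0(r)$, if $t\geq2$ is an integer, and if $c_0,\dots,c_r$ are integers, not all zero, with $|c_k|\leq t^S$, then
$$
\Big|\sum_{k=0}^rc_k\,\U_k(1/t)\Big|\geq t^{-(4r+4)S}.
$$
\end{lemma}

\begin{proof}
All implied constants depend only on $r$. Put $d:=2r+2$ and $R:=\sum_k c_kP_k$. Then $R$ is a nonzero polynomial of degree less than $d$, and $|R(n)|\ll t^S(n+1)^d$ for $n\geq0$. Let
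$$
\Lambda:=\sum_{n\geq0}(-1)^nR(n)t^{-T_n}.
$$
Since $0<\prod(1-t^{-n})^3<1$, Lemma~\ref{ARidentity} shows that it suffices to prove $|\Lambda|\geq t^{-2dS}$.

The integers $v_n:=(-1)^nt^{T_n}\sum_{i=0}^n(-1)^iR(i)t^{-T_i}$ satisfy
\begin{equation}\label{Recurrence}
v_n+t^nv_{n-1}=R(n).
\end{equation}
As $T_{n+j}=T_n+nj+T_j$, we also have
\begin{equation}\label{Tail}
v_n=(-1)^nt^{T_n}\Lambda-\sum_{j\geq1}(-1)^jR(n+j)\,t^{-nj-T_j}.
\end{equation}
Let $\mathsf E$ be the shift $n\mapsto n+1$, and define
$$
l:=\Big\lceil\sqrt{S/(d+\tfrac13)}\,\Big\rceil\qquad\text{and}\qquad \mathcal L:=\prod_{i=1}^{l}(1-t^i\mathsf E)^d.
$$
This operator has order $dl$. Its kernel consists of the sequences $w_n=\sum_{j=1}^lp_j(n)t^{-nj}$, where the $p_j$ are polynomials of degree less than $d$.

We claim that $(\mathcal Lv)_n\neq0$ for some $n$ with $dl\leq n\leq dl+d$. If not, then $v_n$ agrees with such a sequence $w_n$ for $dl\leq n\leq 2dl+d$. By \eqref{Recurrence}, the sequence
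$$
w_n+t^nw_{n-1}-R(n)=\sum_{j=0}^{l}\big(p_j(n)+t^{j+1}p_{j+1}(n-1)\big)t^{-nj},\qquad p_0:=-R,\quad p_{l+1}:=0,
$$
vanishes at $d(l+1)$ consecutive integers. It is killed by $(1-\mathsf E)^d\mathcal L$, which has order $d(l+1)$, and so it vanishes identically. Comparing the coefficients of $t^{-nj}$ gives in turn $p_l=p_{l-1}=\cdots=p_0=0$. This is impossible because $R\neq0$, and the claim follows.

Fix such an $n$, and apply $\mathcal L$ to \eqref{Tail}. The terms with $j\leq l$ disappear. For $j>l$ and $i\leq l$, we have
$$
(1-t^i\mathsf E)\big(p(n)t^{-nj}\big)=\big(p(n)-t^{i-j}p(n+1)\big)t^{-nj},
$$
where $t^{i-j}<1$. Therefore, the terms with $j>l$ contribute at most
$$
2^{dl}\sum_{j>l}\ \max_{0\leq i\leq dl}|R(n+i+j)|\cdot t^{-nj-T_j}\leq t^{S-(d+\frac12)l^2+O(l)}\leq t^{-\frac16l^2+O(l)}.
$$
This is less than $1/2$ for large $S$. The first term of \eqref{Tail} contributes at most
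$$
2^{dl}\,t^{dT_l+T_{n+dl}}|\Lambda|\leq t^{2d(d+\frac14)l^2+O(l)}|\Lambda|.
$$
Since $(\mathcal Lv)_n$ is a nonzero integer, the last quantity exceeds $1/2$. As $l^2\sim S/(d+\frac13)$, we obtain $|\Lambda|\geq t^{-2dS}$ for $S\geq S_0(r)$.
\end{proof}

\subsection{Proof of Theorem~\ref{Linear}}

Suppose that $F[\ba]=0$, where $F=\sum_{k=0}^rb_k\U_k$ and the $b_k$ are integers, not all zero. Then $b_k\neq0$ for some $k\geq1$. By Lemma~\ref{Runs} $(i)$, there is a $\mu>4r+5$ for which we have runs with $N'>\mu N$ and $N$ arbitrarily large. For such a run, with base $t$, Lemma~\ref{Transfer} gives
$$
\Big|p+\sum_{k=0}^rb_kt^N\,\U_k(1/t)\Big|\leq t^{N-N'+O(\log N')}.
$$
On the left is a nonzero linear form in $\U_0(1/t),\dots,\U_r(1/t)$, whose coefficients are integers of size at most $t^{N+O(1)}$. Hence Lemma~\ref{LinearMeasure} yields
$$
N'-N-O(\log N')\leq(4r+4)N+O(1),
$$
with implied constants that do not depend on the run. For large $N$, this contradicts $N'>\mu N$. \qed

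\section{Proof of Theorem~\ref{Measure}}\label{Section3}

In this section $t\geq2$ is an integer, and
$$
\omega:=\big(1,E_2(1/t),E_4(1/t),E_6(1/t)\big)\in\C^4.
$$
Polynomials in $x_1,x_2,x_3$ are evaluated at the last three coordinates. In the maximum norm we have $1\leq|\omega|\ll1$. \emph{Every implied constant, and every $o$-term, in this section is uniform in $t$.}

\subsection{Nuts and Bolts}

Ramanujan's differential equations say that $12q\frac{d}{dq}$ acts on polynomials in $(q,x_1,x_2,x_3)=(q,E_2,E_4,E_6)$ as the derivation
$$
\mathcal D:=12q\frac{\partial}{\partial q}+(x_1^2-x_2)\frac{\partial}{\partial x_1}+4(x_1x_2-x_3)\frac{\partial}{\partial x_2}+6(x_1x_3-x_2^2)\frac{\partial}{\partial x_3}.
$$
We use the following multiplicity estimate.

\begin{theorem}[{Nesterenko \cite[Th.~3]{Nes96}}]\label{Multiplicity}
There is an absolute constant $c$ with the following property. Let $K,L\geq1$, and let $W\in\C[q,x_1,x_2,x_3]$ be nonzero, with degree at most $K$ in $q$ and at most $L$ in each $x_i$. Then $W(q,E_2,E_4,E_6)$ vanishes at $q=0$ to order at most $cKL^3$.
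\end{theorem}

We also use Nesterenko's elimination theory, as presented in \cite[Ch.~3, \S4]{NP}. Let $I\subset\Q[x_0,\dots,x_3]$ be an unmixed homogeneous ideal of projective dimension $r-1$, where $1\leq r\leq 3$. The Chow form of $I$ defines a degree $\deg I\geq1$, a logarithmic height $h(I)\geq0$, and an absolute value $|I(\omega)|\geq0$. We let $\rho(I)$ be the minimum, over the nontrivial complex zeros $\zeta$ of $I$, of the projective distance
$$
\frac{\max_{i,j}|\omega_i\zeta_j-\omega_j\zeta_i|}{|\omega|\,|\zeta|}.
$$
For a nonconstant homogeneous $Q\in\Z[x_0,\dots,x_3]$, we put
$$
\|Q\|_\omega:=\frac{|Q(\omega)|}{H(Q)\,|\omega|^{\deg Q}}\leq|Q(\omega)|.
$$

\begin{lemma}[{\cite[Ch.~3, Props.~4.7, 4.8, 4.11 and 4.13]{NP}}]\label{Elimination}
With $I$ and $Q$ as above, there is an absolute constant $C$ for which the following hold.

\noindent
(i) If the primary components of $I$ have radicals $\fp_j$ and exponents $k_j$, then $\sum k_j\deg\fp_j=\deg I$, and
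$$
\sum k_jh(\fp_j)\leq h(I)+C\deg I,\qquad \sum k_j\log|\fp_j(\omega)|\leq\log|I(\omega)|+C\deg I.
$$

\noindent
(ii) If $I=(Q)$, then $\deg I=\deg Q$, and
$$
h(I)\leq\log H(Q)+C\deg Q,\qquad \log|I(\omega)|\leq\log\|Q\|_\omega+C\deg Q.
$$

\noindent
(iii) Suppose that $I=\fp$ is prime and $Q\notin\fp$. Put $\delta:=\|Q\|_\omega$ if $\rho(\fp)<\|Q\|_\omega$, and $\delta:=|\fp(\omega)|$ otherwise. Let
$$
Y:=h(\fp)\deg Q+\deg\fp\cdot\log H(Q)+C\deg\fp\cdot\deg Q.
$$
If $r=1$, then $\log\delta+Y\geq0$. If $r\geq2$, then there is an unmixed homogeneous ideal $J$ of dimension $r-2$ with
$$
\deg J\leq\deg\fp\cdot\deg Q,\qquad h(J)\leq Y,\qquad \log|J(\omega)|\leq\log\delta+Y.
$$

\noindent
(iv) We have $\deg I\cdot\log\rho(I)\leq\frac1r\big(\log|I(\omega)|+h(I)\big)+C\deg I$.
\end{lemma}

\noindent
By Nesterenko's theorem, $\omega$ is not a zero of $I$. Thus $\rho(I)>0$, and by $(iv)$ the number
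$$
u(I):=-\frac{\log|I(\omega)|}{\log t}
$$
is finite. Our task is to bound it from above.

\subsection{Auxiliary polynomials}

The uniformity in $t$ comes from the following elementary lemma.

\begin{lemma}\label{Derivative}
Let $g$ be holomorphic in a neighborhood of the disc $|z|\leq3/4$. Suppose that $|g|\leq e^{\lambda}$ on this disc, and that $|g(0)|\geq1$. If $0\leq z_0\leq1/2$, then there is an integer $0\leq m\leq3\lambda+5$ for which
$$
\tfrac1{21}\leq|g^{(m)}(z_0)|\leq m!\,4^me^{\lambda}.
$$
\end{lemma}

\begin{proof}
The upper bound is Cauchy's inequality. For the lower bound, put $b:=4z_0/3\leq2/3$ and $\psi(w):=\frac34\cdot\frac{w+b}{1+bw}$. Then $\psi$ maps $|w|\leq1$ onto $|z|\leq3/4$, with $\psi(0)=z_0$ and $\psi(-b)=0$. Write $g(\psi(w))=\sum g_jw^j$, so that $|g_j|\leq e^{\lambda}$. For $m_0:=\lceil3\lambda+5\rceil$, we have $\sum_{j\geq m_0}e^{\lambda}(2/3)^j\leq1/2$. Evaluating at $w=-b$ shows that
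$$
\sum_{j<m_0}|g_j|(2/3)^j\geq\tfrac12,
$$
and so $|g_j|\geq1/6$ for some $j<m_0$. This $g_j$ is also the coefficient of $w^j$ in
$$
\sum_{m<m_0}\frac{g^{(m)}(z_0)}{m!}\,(\psi(w)-z_0)^m.
$$
Since $|\psi(w)-z_0|\leq5/4$ for $|w|\leq1$, we find that $1/6\leq e^{5/4}\max_{m<m_0}|g^{(m)}(z_0)|$. Finally, $6e^{5/4}<21$.
\end{proof}

\begin{lemma}\label{Auxiliary}
There is an absolute constant $c_0\geq1$ with the following property. Let $\gamma>0$ and $X\geq X_0(\gamma)$. For every $t\geq2$, there is a polynomial $B\in\Z[x_1,x_2,x_3]$ with
$$
\deg B\ll(\log X)^{\gamma+1},\qquad \log H(B)\ll\frac{X\log t}{(\log X)^{3\gamma}},\qquad t^{-c_0X}\leq|B(\omega)|\leq t^{-X}.
$$
\end{lemma}

\begin{proof}
Put $\ell:=\log X$, $L:=\lceil\ell^{\gamma}\rceil$ and $K:=\lceil4X/L^3\rceil$. For large $X$ we have $4X\leq KL^3\leq5X$. There is a constant $C_1\geq 1$ for which $E_2$, $E_4$ and $E_6$ are majorized coefficientwise by $C_1(1-q)^{-6}$. Hence the first $\lfloor2X\rfloor$ coefficients of the $KL^3$ series
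$$
q^iE_2^{j_1}E_4^{j_2}E_6^{j_3}\qquad(0\leq i<K,\quad 0\leq j_1,j_2,j_3<L)
$$
are integers of size $e^{O(L\ell)}$. By Siegel's lemma, there is a nonzero $W\in\Z[q,x_1,x_2,x_3]$, supported on these monomials and with $\log H(W)\ll L\ell$, for which $G:=W(q,E_2,E_4,E_6)$ vanishes at $0$ to order $M\geq\lfloor2X\rfloor$. Theorem~\ref{Multiplicity} gives $M\leq5cX$.

Let $g(q):=q^{-M}G(q)$. Then $g(0)$ is a nonzero integer. On the circle $|q|=1-1/M$, we have
$$
|g(q)|\leq4KL^3H(W)(C_1M^6)^{3L}\leq e^{O(L\ell)},
$$
and the same bound holds inside the circle. By Lemma~\ref{Derivative}, there is an $m\ll L\ell$ with
\begin{equation}\label{TwoSided}
\tfrac1{21}\leq|g^{(m)}(1/t)|\leq e^{O(L\ell^2)}.
\end{equation}
Now define
$$
W^*:=\prod_{j=0}^{m-1}\big(\mathcal D-12(M+j)\big)W,\qquad\text{so that}\qquad W^*(q,E_2,E_4,E_6)=12^mq^{M+m}g^{(m)}(q).
$$
Each of the $m$ factors keeps the degree in $q$ below $K$, raises the total degree in the $x_i$ by at most one, and multiplies the sum of the absolute values of the coefficients by $O(X)$. Therefore, the polynomial $B(x):=t^KW^*(1/t,x)$ has integer coefficients, and
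$$
\deg B\leq3L+m\ll\ell^{\gamma+1},\qquad \log H(B)\leq K\log t+O(L\ell^2)\ll X\ell^{-3\gamma}\log t.
$$
Moreover, $B(\omega)=12^mt^{K-M-m}g^{(m)}(1/t)$. Since $K+L\ell^2=o(X)$ and $t\geq2$, inequality \eqref{TwoSided} gives $|B(\omega)|=t^{-M+o(X)}$. We may thus take $c_0:=5c+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{Measure}}

We call a pair of positive numbers $(\alpha,\beta)$ \emph{$r$-admissible} if
$$
4\beta>r(\alpha+\beta+3).
$$
This is an open condition. For $r=3$ it reads $\beta>3\alpha+9$.

\begin{lemma}\label{Ideals}
Let $1\leq r\leq3$, and let $(\alpha,\beta)$ be $r$-admissible. There is an $S_0(\alpha,\beta)$ for which the following holds for all $S\geq S_0$ and all $t\geq2$. If $I$ is an unmixed homogeneous ideal of dimension $r-1$ with
$$
\deg I\leq(\log S)^{\alpha}\qquad\text{and}\qquad h(I)\leq S\log t,
$$
then $u(I)\leq S(\log S)^{\beta}$.
\end{lemma}

\begin{proof}
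We induct on $r$, and we allow implied constants to depend on $\alpha$ and $\beta$.

We first show that, for a given $r$, it suffices to treat prime ideals. Choose an $r$-admissible pair $(\alpha',\beta')$ with $\alpha'>\alpha$ and $\beta'<\beta$. In the notation of Lemma~\ref{Elimination} $(i)$, put
$$
S_j:=\frac{h(\fp_j)}{\log t}+S\,\frac{\deg\fp_j}{\deg I}.
$$
For large $S$ we have $\sum k_jS_j\leq3S$ and $S_j\geq S(\log S)^{-\alpha}$, and so $\deg\fp_j\leq(\log S_j)^{\alpha'}$. The prime case then gives
$$
u(I)\leq\sum k_ju(\fp_j)+O(\deg I)\leq3S(\log3S)^{\beta'}+O(\deg I)\leq S(\log S)^{\beta}.
$$

Now let $I=\fp$ be prime, and suppose that $S$ is large and $u:=u(\fp)>S(\log S)^{\beta}$. Put $\ell:=\log u$. Since $x/(\log x)^{\beta}$ is eventually increasing, we have
\begin{equation}\label{Sizes}
\deg\fp\leq\ell^{\alpha}\qquad\text{and}\qquad h(\fp)\ll u\ell^{-\beta}\log t.
\end{equation}
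Write $\rho(\fp)=t^{-V}$. By Lemma~\ref{Elimination} $(iv)$ and \eqref{Sizes}, we have $V\gg u\ell^{-\alpha}$. We apply Lemma~\ref{Auxiliary} with
$$
X:=\frac{\min(u,V)}{2c_0}\qquad\text{and}\qquad\gamma:=\frac{\alpha+\beta-1}{4}.
$$
Here $\log X\sim\ell$. Admissibility says exactly that $\beta>r(\gamma+1)$. It forces $\beta>1$, and so $\gamma>0$. The resulting polynomial $B$ is nonconstant, because $0<|B(\omega)|<1$. We homogenize it with respect to $x_0$.

We claim that $B\notin\fp$. Let $\zeta$ be a zero of $\fp$ at distance $t^{-V}$ from $\omega$, scaled so that $|\zeta|=1$. Then $|\zeta_i-\omega_i\zeta_0|\ll t^{-V}$ for each $i$. It follows that $|\zeta_0|\gg1$, and that $\zeta/\zeta_0=\omega+O(t^{-V})$. If $B(\zeta)=0$, then the mean value inequality gives
$$
|B(\omega)|\leq t^{-V}H(B)\,e^{O(\deg B)}\leq t^{-2c_0X+o(X)}.
$$
This contradicts $|B(\omega)|\geq t^{-c_0X}$, and the claim follows.

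We may therefore apply Lemma~\ref{Elimination} $(iii)$ with $Q:=B^{\lceil2c_0\rceil}$, which satisfies $\|Q\|_\omega\leq t^{-\min(u,V)}$. If $\rho(\fp)\geq\|Q\|_\omega$, then $\delta=t^{-u}$. Otherwise $\min(u,V)<V$, and so $\delta=\|Q\|_\omega\leq t^{-u}$. In both cases we have $\delta\leq t^{-u}$.

Put
$$
\alpha_1:=\alpha+\gamma+1\qquad\text{and}\qquad\beta_1:=\beta-\gamma-1=3\gamma-\alpha.
$$
Then $\beta_1>(r-1)(\gamma+1)\geq0$. By \eqref{Sizes} and Lemma~\ref{Auxiliary}, we find that
$$
Y\ll u\big(\ell^{\gamma+1-\beta}+\ell^{\alpha-3\gamma}\big)\log t\ll u\ell^{-\beta_1}\log t.
$$
Consequently, $\log\delta+Y\leq-\frac12u\log t$. For $r=1$ this is a contradiction.

For $r\geq2$, we obtain an ideal $J$ of dimension $r-2$ with
$$
\deg J\ll\ell^{\alpha_1},\qquad h(J)\leq S'\log t,\qquad u(J)\geq u/2,
$$
where $S'$ is a constant multiple of $u\ell^{-\beta_1}$. Since $\alpha_1+\beta_1=\alpha+\beta$ and $\beta_1>(r-1)(\gamma+1)$, the pair $(\alpha_1,\beta_1)$ is $(r-1)$-admissible. So is some pair $(\alpha_2,\beta_2)$ with $\alpha_2>\alpha_1$ and $\beta_2<\beta_1$. As $\log S'\sim\ell$, the induction hypothesis gives $u(J)\leq S'(\log S')^{\beta_2}=o(u)$. This is again a contradiction.
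\end{proof}

We can now finish the proof of Theorem~\ref{Measure}. The claim is trivial for constant $P$. Otherwise, let $I$ be the ideal generated by the homogenization of $P$. Since $\beta>9$, there is a $3$-admissible pair $(\alpha,\beta')$ with $\beta'<\beta$. When $S$ is large in terms of $d$ and $\beta$, Lemma~\ref{Elimination} $(ii)$ shows that Lemma~\ref{Ideals} applies with $2S$ in place of $S$. Hence
$$
\log|P(\omega)|\geq\log|I(\omega)|-Cd\geq-2S(\log2S)^{\beta'}\log t-Cd\geq-S(\log S)^{\beta}\log t,
$$
as required. \qed

\section{Proof of Theorem~\ref{Algebraic}}\label{Section4}

Theorem~\ref{Measure} concerns only three numbers. To go beyond three, we show that a relation among Cantor values becomes an identity between functions of $q$ on every long run. We then differentiate these identities, and let the base tend to infinity.

\subsection{From a relation to an identity}

Suppose that the theorem fails for $\ba$, and take a counterexample $\mathbf F=(F_1,\dots,F_m)$ with $m\geq1$ minimal. After subtracting rational constants and rescaling, we may assume that each $F_i$ lies in $q\Z[[q]]$. Put
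$$
\xi:=\big(F_1[\ba],\dots,F_m[\ba]\big),
$$
and let $P\in\Z[y_1,\dots,y_m]$ be a nonzero polynomial of least total degree $d$ with $P(\xi)=0$. We write $\mathbf F=\Phi(E_2,E_4,E_6)$, where $\Phi$ is an $m$-tuple of polynomials with rational coefficients.

By \eqref{Slow} and Lemma~\ref{Runs} $(ii)$, there are numbers $\beta'>\beta>9$ and a sequence of runs $(N,N')$ with
$$
N\to\infty\qquad\text{and}\qquad N'>N(\log N)^{\beta'}.
$$
Their bases $t$ tend to infinity, because $\ba$ is unbounded. For each of these runs, Lemma~\ref{Transfer} provides a vector $\mathbf p\in\Z^m$ with $|\mathbf p|\ll t^N$ for which
\begin{equation}\label{Close}
\xi_N:=\frac{\mathbf p+t^N\mathbf F(1/t)}{A_N}\qquad\text{satisfies}\qquad|\xi_N-\xi|\leq t^{N-N'+O(\log N')}.
\end{equation}
Here and below, the implied constants do not depend on the run.

Consider the polynomial
$$
Q_N(x_1,x_2,x_3):=b\,A_N^d\cdot P\left(\frac{\mathbf p+t^N\Phi(x_1,x_2,x_3)}{A_N}\right),
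$$
where $b$ is the $d$th power of a common denominator of the coefficients of $\Phi$. It has integer coefficients and bounded degree. Since $A_N\leq t^N$, we have $H(Q_N)\ll t^{dN}$. Thus $H(Q_N)\leq t^S$ for large $N$, where $S:=(d+1)N$. On the other hand, \eqref{Close} and $P(\xi)=0$ give, for large $N$,
$$
\big|Q_N\big(E_2(1/t),E_4(1/t),E_6(1/t)\big)\big|=b\,A_N^d\,|P(\xi_N)|\leq t^{-N'/2}<t^{-S(\log S)^{\beta}}.
$$
By Theorem~\ref{Measure}, $Q_N$ must be the zero polynomial. In particular, for all of our runs with $N$ large, we have
\begin{equation}\label{Identity}
P\left(\frac{\mathbf p+t^N\mathbf F(q)}{A_N}\right)=0\qquad\text{for all } |q|<1.
\end{equation}

\subsection{Proof of Theorem~\ref{Algebraic}}

Differentiating \eqref{Identity} at $q=1/t$, we obtain
$$
\nabla P(\xi_N)\cdot\mathbf F'(1/t)=0.
$$
Write $\mathbf F(q)=\mathbf vq^k+O(q^{k+1})$, where $k\geq1$ and $\mathbf v\in\Z^m$ is nonzero. Along our sequence of runs, we have $\xi_N\to\xi$ and $t^{k-1}\mathbf F'(1/t)\to k\mathbf v$. Passing to the limit gives
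$$
\nabla P(\xi)\cdot\mathbf v=0.
$$
The polynomial $\mathbf v\cdot\nabla P$ has integer coefficients, has degree less than $d$, and vanishes at $\xi$. By the minimality of $d$, it is zero.

It follows that $P$ is a polynomial over $\Q$ in $\lambda_1,\dots,\lambda_{m-1}$, where the $\lambda_i$ are a basis of the rational linear forms that vanish at $\mathbf v$. If $m=1$, then $P$ is a nonzero constant, which is absurd. If $m\geq2$, put $G_i:=\lambda_i(\mathbf F)\in\mathcal M$. Then $1,G_1,\dots,G_{m-1}$ are linearly independent, while the numbers $G_i[\ba]=\lambda_i(\xi)$ are algebraically dependent. This contradicts the minimality of $m$, and the theorem is proved. \qed

\end{document}
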